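\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\newcommand\A{\mathfrak A}
\newcommand\F{\mathbb F}
\newcommand\tp{\operatorname{tp}}
\newcommand\spec{\operatorname{spec}}

\begin{document}

\title{The spectra of finite relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a finite relation algebra is the set of sizes of the finite
sets on which the algebra has a square representation.

We prove that every set of positive integers in NP, for instance the set of
primes, is the spectrum of a finite relation algebra, apart from finitely
many numbers. We also determine the spectra of finite relation algebras up to
a polynomial change of scale: a set $S$ is the spectrum of a first-order
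sentence if and only if, for some $k$, the set $\{n^k:n\in S\}$ differs
finitely from the spectrum of a finite relation algebra. Consequently, there
is a single finite relation algebra whose spectrum is NEXP-complete, and
Asser's problem on complements of spectra is equivalent to a question about
this one algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A representation theorem for relation algebras may tell us how large the
underlying set has to be. This is true of the theorems of J\'onsson and
Tarski~\cite{jt} and of Maddux~\cite{ma}, whose hypotheses single out abstract
versions of one-element and two-element sets. Givant and Andr\'eka~\cite{ga}
go much further. In their measurable relation algebras, every subidentity atom
carries a group, and the order of the group measures the atom. A finite simple
measurable algebra can therefore be represented on sets of at most one size,
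the sum of the measures of its subidentity atoms.

What can a finite relation algebra say about size when it is not measurable?
The set of sizes of its finite square representations is called its
\emph{spectrum}. Andr\'eka and Maddux~\cite{am} determined the spectra of the
algebras with at most three atoms. Later work has dealt with individual
algebras, and even for four atoms the least member of the spectrum can be hard
to locate (see \cite{alm1} and \cite{alm2}).

There is an obvious upper bound. The representations of a finite relation
algebra are the models of a first-order sentence, so its spectrum is a
first-order spectrum. Jones and Selman~\cite{js} and Fagin~\cite{fa} proved
that the first-order spectra are the sets accepted in nondeterministic
exponential time. Asser's problem asks whether they are closed under
complement (see \cite{djmm}), and Kopczy\'nski and Tan~\cite{kt} showed that it
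suffices to consider sentences with three variables and binary relations. Such
sentences can be written as equations in the calculus of relations, but this
does not produce \emph{finite} algebras. The usual codings of computations use
an order or a successor relation, and the algebra generated by such a relation
grows with the underlying set. In a finite algebra, a fixed finite list of
relations must be closed under all the operations, however large the set may
be. The closest earlier result known to us is Grohe's theorem~\cite{gr} that
the size of the smallest finite model of a complete three-variable theory has
no recursive bound in terms of the number of types. That theorem concerns the
least size of a model and does not prescribe the set of sizes.

We show here that the upper bound is attained, up to a polynomial change of
scale. The main theorem says that there is an absolute constant
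$\varepsilon>0$ with the following property. If membership of $n$ in a set $S$
can be verified nondeterministically in $O(n^\varepsilon)$ steps, then some
finite relation algebra has a spectrum that is included in $S$ and contains all
sufficiently large members of $S$. No change of scale is needed in this case,
which covers every set in NP. For example, there is a finite relation algebra
that is representable on a large finite set just in case the number of points
is prime. It follows that the first-order spectra are exactly the sets whose
$k$th powers, for some $k$, form the spectrum of a finite relation algebra up
to finitely many exceptions.

The representations are built from the ingredients studied in \cite{ga}:
finite groups that are linked through common quotients. The links are chosen
with the help of a coloring of a graph, and the coloring codes an accepting
computation. We pass to a small subalgebra of the resulting measurable
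algebra, and show that for a random choice of links its isomorphism type
depends neither on the groups nor on the coloring. Nevertheless, a counting
argument recovers a coloring from any finite representation of the
subalgebra, and also determines the number of points.

Several of the devices used are borrowed. Finite planes were brought into the
subject by Lyndon~\cite{ly}, and the count is the classical one for complete
sets of orthogonal Latin squares. The passage from computations to colorings
adapts the reductions of Fagin~\cite{fa} and Karp~\cite{ka}. The idea of
concealing a coloring by many independent random relabelings comes from the
zero-knowledge proofs of Goldreich, Micali, and Wigderson~\cite{gmw}.

Section~\ref{S:types} contains what is needed about relation algebras.
Sections~\ref{S:bases} and~\ref{S:schemes} reduce membership in $S$ to a
coloring problem. The algebra is constructed in Sections~\ref{S:masks}
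and~\ref{S:algebra}, its finite representations are analyzed in
Section~\ref{S:reps}, and the main results are drawn together in
Section~\ref{S:main}.

\section{Relation algebras and types}\label{S:types}

A \emph{representation} of a relation algebra $\A$ \emph{on} a non-empty set
$U$ is an embedding of $\A$ into the algebra of all binary relations on $U$,
with the operations of union, complement, composition, and converse, and with
the identity relation as a constant. All our representations are thus square,
and an algebra that has one is simple.

\begin{df}
The \emph{spectrum} $\spec(\A)$ is the set of positive integers $n$ such that
$\A$ has a representation on a set with $n$ elements.
\end{df}

A representation may be viewed as a structure with one binary relation for
each element of $\A$. Every first-order sentence about binary relations that
uses only three variables, each of which may be quantified many times, is
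equivalent to an equation of the calculus of relations (Tarski and
Givant~\cite{tg}, Chapter~3). An equation between elements of $\A$ holds in a
representation just in case it holds in $\A$. This gives the following lemma.

\begin{lm}[Transfer Lemma]\label{L:transfer}
Any two representations of the same relation algebra satisfy the same
three-variable sentences.
\end{lm}

We shall obtain algebras by assigning types to pairs. Consider a non-empty
family of non-empty sets $U$, each equipped with a function $\tp$ from
$U\times U$ into one fixed finite set.

\begin{df}\label{D:uniform}
The family is \emph{uniform} if the following conditions hold.
\begin{enumerate}
\item[(i)] The type $\tp(\alpha,\beta)$ determines $\tp(\beta,\alpha)$,
$\tp(\alpha,\alpha)$, and whether $\alpha=\beta$, in the same way in all
members of the family.
\item[(ii)] Some type of the form $\tp(\alpha,\alpha)$ occurs in every member.
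\item[(iii)] Let $U$ and $U'$ be members, possibly equal, and let
$\alpha,\beta\in U$ and $\alpha',\beta'\in U'$ satisfy
$\tp(\alpha,\beta)=\tp(\alpha',\beta')$. For every $\gamma\in U$ there is a
$\gamma'\in U'$ such that
\[
\tp(\alpha,\gamma)=\tp(\alpha',\gamma')\qquad\text{and}\qquad
\tp(\gamma,\beta)=\tp(\gamma',\beta').
\]
\end{enumerate}
\end{df}

\begin{lm}\label{L:uniform}
For every uniform family there is a finite relation algebra that is
represented on each member, with the atoms represented by the non-empty sets
of pairs of a given type.
\end{lm}

\begin{proof}
Start from (ii), and apply (iii) twice, together with (i), to see that the same
types occur in all members. By (i), the identity relation is a union of type
classes, and the converse of a class is a class. By (iii), the composition of
two classes is a union of classes. In each case the types involved do not
depend on the member. The unions of classes therefore form isomorphic algebras
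of relations on all members.
\end{proof}

\section{Generic bases}\label{S:bases}

The following constants are fixed for the rest of the paper:
\[
d=174,\qquad r=4d+21,\qquad K=2r+1=1435,\qquad s=K-4.
\]
The value of $d$ comes from Section~\ref{S:schemes}. We have made no attempt
to keep it small.

\begin{df}
A \emph{base} is a finite set $Y$ with at least six elements, together with
relations $R_0,\dots,R_s$, each of which is a set of quadruples of distinct
elements of $Y$. The \emph{diagram} of a tuple from $Y$ specifies which
entries are equal and which quadruples of entries lie in each $R_i$.

A base $Y$ is \emph{generic} if, whenever $\bar a\bar b$ is a tuple of length
at most $3K$ in any base, and $\bar a'$ is a tuple from $Y$ with the same
diagram as $\bar a$, there is a tuple $\bar b'$ from $Y$ such that
$\bar a'\bar b'$ has the same diagram as $\bar a\bar b$. The tuple $\bar a$
may be empty.
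\end{df}

We always write
\[
m=|Y|\qquad\text{and}\qquad q=m-1.
\]
Notice that the diagram of a tuple of length at most three says only which
entries are equal.

\begin{lm}\label{L:generic}
Let $m$ be sufficiently large, and put $Q=m(m-1)(m-2)(m-3)$. For all integers
$\rho_0,\dots,\rho_s$ between $Q/3$ and $2Q/3$, there is a generic base of size
$m$ with $|R_i|=\rho_i$ for each $i$.
\end{lm}

\begin{proof}
Put each quadruple of distinct elements into $R_i$ with probability
$\rho_i/Q$, all choices being independent. The base is generic provided that,
over every set of fewer than $3K$ elements, every possible diagram of one new
element is realized. There are $O(m^{3K})$ such demands. The elements outside
the given set meet a demand independently, each with a probability that is
bounded below by a positive constant. The probability that the base is not
generic is therefore exponentially small in $m$.

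On the other hand, $\rho_i$ is a most probable value of the binomial variable
$|R_i|$. So all the relations have the prescribed sizes with probability at
least $(Q+1)^{-s-1}$. For large $m$, this exceeds the first probability.
\end{proof}

For a positive integer $L$ and a base $Y$, put
\[
N=L\cdot m(m-1)(m-2)\cdot m^{d+1}
\]
and
\[
\sigma_L(Y)=\sum_{k=1}^K m^k+\sum_{i=0}^s|R_i|\,m^i
+Nq+N^2q^2+q^{2r}+mq^2.
\]
This will be the number of points in a representation built over $Y$. The
relations $R_i$ serve to adjust that number.

\begin{lm}[Size Lemma]\label{L:size}\
\begin{enumerate}
\item[(i)] If $L\le m$, then $\sigma_L(Y)\le(2K+1)m^K$.
\item[(ii)] Fix $L$ and $m_0$. Every sufficiently large integer is equal to
$\sigma_L(Y)$ for some generic base $Y$ such that $m\ge m_0$ and $q$ is prime.
\end{enumerate}
\end{lm}

\begin{proof}
If $L\le m$, then each of the $2K+1$ terms is at most $m^K$. This proves (i).

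Let $n$ be large. By the prime number theorem, there is a prime $q$ such that
$m=q+1$ satisfies
\[
1.4\,m^K\le n\le 1.6\,m^K.
\]
Let $n_0$ be the value of the formula for $\sigma_L$ when each $|R_i|$ is
replaced by the integer $Q/3$. Since $n_0=(4/3+o(1))m^K$, we have
$0\le n-n_0\le 0.3\,m^K$. Consequently,
\[
n-n_0=\sum_{i=0}^s\delta_im^i
\]
for some non-negative integers with $\delta_i<m$ for $i<s$, and
$\delta_s\le 0.3\,m^4$. All of these are at most $Q/3$. Apply
Lemma~\ref{L:generic} with $\rho_i=Q/3+\delta_i$ to obtain (ii).
\end{proof}

\section{Graph schemes}\label{S:schemes}

The goal of this section is to express the condition $\sigma_L(Y)\in S$ as the
colorability of a graph with exactly as many colors as there are elements in
the base.

\begin{df}
A \emph{graph scheme with $L$ labels} assigns to each base $Y$ a simple graph
$H(Y)$ of the following form. The vertices are all triples
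$(\ell,j,\bar y)$, where the \emph{label} $\ell$ is in $\{1,\dots,L\}$, the
\emph{index} $j$ is a triple of distinct elements of $Y$, and $\bar y$ is in
$Y^d$. Adjacent vertices have the same index. Whether $(\ell,j,\bar y)$ and
$(\ell',j,\bar y')$ are adjacent depends only on $\ell$, $\ell'$, and the
diagram of $j\bar y\bar y'$, by a rule that is the same for all bases.
\end{df}

An \emph{existential second-order sentence} has the form
$\exists\bar P\,\psi$, where $\bar P$ is a list of relation variables and
$\psi$ is a first-order sentence. We assume that $\psi$ is built from literals
by means of $\wedge$, $\vee$, $\forall$, and $\exists$. When we count
variables or subformulas, we mean those of $\psi$.

\begin{lm}[Coloring Lemma]\label{L:coloring}
Let $\Phi=\exists\bar P\,\psi$ be a sentence about bases with at most $56$
individual variables and with $u$ subformulas. For every $L\ge35u^3$ there is
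a graph scheme with $L$ labels such that $H(Y)$ is $m$-colorable if and only
if $Y$ satisfies $\Phi$.
\end{lm}

\begin{proof}
We describe the part of the graph with a given index $j$. Let $e$ be the first
entry of $j$. For each subformula $\theta$ and each assignment
$\bar y\in Y^{56}$, introduce two unknowns $B(\theta,\bar y)$ and
$C(\theta,\bar y)$ with values in $Y$. Say that $\theta$ is \emph{asserted at}
$\bar y$ if $B(\theta,\bar y)=e$. Impose the following conditions.
\begin{enumerate}
\item[(a)] The sentence $\psi$ is asserted at every assignment.
\item[(b)] A literal in $=$ or in some $R_i$ is asserted only where it is true.
A positive and a negative literal in the same relation variable are not
asserted at assignments that give them the same tuple of arguments.
\item[(c)] If a conjunction is asserted at $\bar y$, then so are both
conjuncts. If $\forall v\,\eta$ is asserted at $\bar y$, then $\eta$ is asserted
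at every assignment that agrees with $\bar y$ outside $v$.
\item[(d)] If a disjunction $\theta$ is asserted at $\bar y$, then so is its
first disjunct when $C(\theta,\bar y)=e$, and its second disjunct otherwise.
If $\theta=\exists v\,\eta$ is asserted at $\bar y$, then $\eta$ is asserted at
the assignment obtained from $\bar y$ by giving $v$ the value
$C(\theta,\bar y)$.
\end{enumerate}
These conditions have a solution just in case $\Phi$ holds. Indeed, given
relations $\bar P$ that make $\psi$ true, assert exactly the true formulas,
and use $C$ to choose disjuncts and witnesses. Given a solution, let each
relation variable hold of the tuples for which one of its positive literals is
asserted. Every asserted formula is then true, by induction.

The conditions amount to a list of prohibitions of the form
\begin{equation}\tag{1}
\text{not}\quad(X_1=a_1\ \text{ and }\ X_2=a_2\ \text{ and }\ X_3=a_3),
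\end{equation}
where the $X_i$ are unknowns, not necessarily distinct, and the $a_i$ are in
$Y$. The unknowns fall into $2u$ families. Whether (1) is on the list depends
only on the families of the $X_i$, and on the joint diagram of $e$, the three
assignments, and the $a_i$.

The graph has a clique $\{p_y:y\in Y\}$. In any $m$-coloring we may rename the
colors, within the part with index $j$, so that $p_y$ has color $y$. A vertex
can then be confined to a set of colors by joining it to $p_y$ for all $y$
outside that set. Add one vertex for each unknown. For each prohibition (1),
and each triple of distinct elements $b_1,b_2,b_3$ outside
$\{a_1,a_2,a_3\}$, add four vertices $g_0,\dots,g_3$. Such triples exist
because $m\ge6$. Confine $g_0$ to $\{b_1,b_2,b_3\}$. For $i=1,2,3$, confine
$g_i$ to $\{a_i,b_i\}$, and join it to $X_i$ and to $g_0$.

If each $X_i$ has color $a_i$, then each $g_i$ has color $b_i$, and no color is
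left for $g_0$. If, say, $X_1$ does not have color $a_1$, then give $g_1$ color
$a_1$, give $g_0$ color $b_1$, and give $g_2$ and $g_3$ permitted colors
different from those of $X_2$ and $X_3$ respectively. Thus, a coloring of the
unknowns extends to the added vertices just in case it is a solution.

Each vertex is specified by $j$, by one of at most
$1+2u+4(2u)^3\le35u^3$ labels, and by a tuple of length at most
$3\cdot56+6=d$. Lengthen the shorter tuples by repeating their last entries,
and leave all unused vertices isolated. The result is a graph scheme.
\end{proof}

Call a set $S$ of positive integers \emph{admissible} if it is accepted by a
nondeterministic multitape Turing machine in $O(n^{1/K})$ steps, the input $n$
being written in binary.

\begin{theorem}[Scheme Theorem]\label{T:scheme}
For every admissible set $S$, there are an integer $L$ and a graph scheme with
$L$ labels such that the following hold for all bases $Y$.
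\begin{enumerate}
\item[(i)] If $H(Y)$ is $m$-colorable, then $\sigma_L(Y)\in S$.
\item[(ii)] If $m$ is sufficiently large and $\sigma_L(Y)\in S$, then $H(Y)$
is $m$-colorable.
\end{enumerate}
\end{theorem}

\begin{proof}
The number of labels will depend on a sentence that has to mention this very
number. To avoid a circle, we first treat it as part of the input.

Consider a base $Y$ together with a subset $D$ of $Y$. Given a linear order of
$Y$, write the characteristic strings of $R_0,\dots,R_s$ and $D$ on parallel
tracks of a tape. Their lengths are $m^4$ and $m$ respectively. Let a machine
compute $m$, $|D|$, and the numbers $|R_i|$. It rejects unless $L=2^{|D|}$ is at
most $m$. Otherwise it computes $\sigma_L(Y)$, and runs the machine for $S$ on
this number. The last stage takes $O(m)$ steps, by Size
Lemma~\ref{L:size}(i), and the whole computation takes $O(m^5)$ steps. A
one-tape machine $\mathcal M$ can simulate it in $O(m^{10})$ steps.

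Now use the construction in the proof of Fagin's theorem~\cite{fa}. Guess a
linear order of $Y$, and number times and tape cells lexicographically by
$11$-tuples. For each possible content of a cell, including the state and the
chosen instruction when the head is there, guess a $22$-ary relation saying
when and where this content occurs. The statement that these relations
describe an accepting computation on the given input is a conjunction of
sentences, each of which refers to at most two times and three cells. One
further variable suffices to define the first element, the last element, and
the successor relation. We obtain an existential second-order sentence with
$5\cdot11+1=56$ variables, which says that, for some order of $Y$, the machine
$\mathcal M$ accepts in fewer than $m^{11}$ steps. The size of the machine and
the number of tracks affect the length of the sentence, but not the number of
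variables.

For a positive integer $l$, conjoin the statement that $D$ is the union of $l$
guessed unary relations that are pairwise disjoint singletons, and quantify
$D$ existentially. The resulting sentence $\Phi_l$ about bases has $56$
variables and $u=O(l^2)$ subformulas. If it holds in $Y$, then
$\sigma_{2^l}(Y)$ is in $S$, and the converse is true for large $m$. Fix $l$ so
that $35u^3\le2^l$, and apply Coloring Lemma~\ref{L:coloring} with $L=2^l$.
\end{proof}

\section{Masks}\label{S:masks}

Fix a graph scheme with $L$ labels in this section and the next two. Let
$\Gamma(Y)$ be the Cartesian product of $H(Y)$ with the complete graph on $Y$.
We call its vertices \emph{nodes}. A node is thus a pair $(v,y)$, where $v$ is
a vertex of $H(Y)$ and $y$ is in $Y$. Two nodes $(v,y)$ and $(v',y')$ are
adjacent if $v=v'$ and $y\ne y'$, or if $v$ is adjacent to $v'$ and $y=y'$.
There are $N$ nodes, and every node lies in a clique of size $m$.

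If $v=(\ell,j,\bar y)$, then the node $(v,y)$ has label $\ell$, index $j$, and
\emph{tuple} $j\bar yy$, of length $d+4$. An \emph{edge} is an ordered pair of
adjacent nodes. The \emph{kind} of an edge consists of the two labels and the
joint diagram of the two tuples.

Suppose that $q$ is prime, and let
\[
T=(\F_q^2)^r.
\]
A vector $t$ in $T$ has \emph{components} $t_1,\dots,t_r$ in $\F_q^2$, and its
\emph{support} is the set of $k$ with $t_k\ne0$. Given a linear form
$\lambda_x$ on $T$ for each node $x$, write
\[
\lambda_e(t)=(\lambda_{x_1}(t),\lambda_{x_2}(t))
\]
for each edge $e=(x_1,x_2)$.

\begin{df}\label{D:mask}
The system of forms $\lambda_x$ is a \emph{mask} if it satisfies the following
conditions.
\begin{enumerate}
\item[(i)] For every edge $e$, the mapping $\lambda_e$ takes each of the $r$
summands of $T$ bijectively to $\F_q^2$.
\item[(ii)] The forms of any four distinct nodes are linearly independent.
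\item[(iii)] Let $t\in T$ be non-zero, and let $w\in\F_q^2$, with $w\ne0$ if
the support of $t$ has just one element. For every edge there is an edge $e$
of the same kind such that $\lambda_e(t)=w$.
\end{enumerate}
\end{df}

The first condition will carry the coloring. The other two will conceal it.

\begin{lm}[Mask Existence Lemma]\label{L:mask}
If $Y$ is generic, $q$ is a sufficiently large prime, and $H(Y)$ is
$m$-colorable, then there is a mask.
\end{lm}

\begin{proof}
Identify the set $Y$ with $\mathbb Z_m$. If $c$ is an $m$-coloring of $H(Y)$,
then $\chi(v,y)=c(v)+y$ is an $m$-coloring of $\Gamma(Y)$. Since $m=q+1$, there
are pairwise independent linear forms $f_a$ on $\F_q^2$, one for each color
$a$. Choose, uniformly and independently, a matrix $M_{k,j}$ in
$\mathrm{GL}_2(q)$ for each $k\le r$ and each index $j$, and a non-zero scalar
$b_{k,x}$ for each $k\le r$ and each node $x$. For a node $x$ with index $j$,
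put
\[
\lambda_x(t)=\sum_{k=1}^r b_{k,x}\,f_{\chi(x)}(M_{k,j}t_k).
\]
Adjacent nodes have the same index and different colors, so (i) always holds.

Consider a linear combination of the forms of four distinct nodes, in which
the node $x$ has a non-zero coefficient. Fix all choices except those of
$b_{1,x},\dots,b_{r,x}$. For each $k$, at most one value of $b_{k,x}$ makes the
combination vanish on the $k$th summand. The probability that (ii) fails is
therefore at most
\begin{equation}\tag{1}
N^4q^4(q-1)^{-r}=O(q^{4d+20-r})=O(1/q).
\end{equation}

Turn to (iii). Fix $t$, $w$, and a kind of edge that occurs. All triples of
distinct elements have the same diagram, so genericity gives, for
\emph{every} index $j$, an edge $e_j$ of this kind with index $j$. The vectors
$\lambda_{e_j}(t)$ for different $j$ are independent. Each is a sum of
independent, uniformly distributed, non-zero vectors in $\F_q^2$, one for each
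element of the support of $t$.

Such a sum equals $w$ with probability at least $1/(2q^2)$. This is clear if
there is one term. If there are more, then with probability at least $1/2$ the
sum of all terms but the last differs from $w$, and the last term then
supplies the difference with probability $1/(q^2-1)$. There are $q^3-q$
indices, at most $q^{2r+2}$ choices of $t$ and $w$, and boundedly many kinds.
So (iii) fails with probability
\begin{equation}\tag{2}
O\bigl(q^{2r+2}\exp(-(q^3-q)/(2q^2))\bigr).
\end{equation}
Both (1) and (2) tend to zero as $q$ grows.
\end{proof}

\section{The algebra of a scheme}\label{S:algebra}

We begin with an observation about the affine plane $\F_q^2$. It has $q+1$
directions. A \emph{flag} is a pair $(z,y)$ consisting of a point $z$, its
\emph{foot}, and a direction $y$. The \emph{line} of the flag is the line
through $z$ with direction $y$. An \emph{object} is a point or a flag, and a
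point is its own foot. The \emph{position} of an ordered pair of objects
specifies which of them are flags, whether their feet are equal, and, as far
as this makes sense, whether their directions are equal and whether the foot
of each lies on the line of the other.

\begin{lm}[Plane Lemma]\label{L:plane}
Let $q,q'\ge11$. Suppose that a pair of objects $(\alpha,\beta)$ in $\F_q^2$
has the same position as a pair $(\alpha',\beta')$ in $\F_{q'}^2$. For every
object $\gamma$ in the first plane there is an object $\gamma'$ in the second
such that $(\alpha',\gamma')$ and $(\gamma',\beta')$ have the positions of
$(\alpha,\gamma)$ and $(\gamma,\beta)$ respectively.
\end{lm}

\begin{proof}
We may assume that $\gamma$ is a flag, since a direction can be added and
afterwards discarded. Work in the projective closures, and regard directions
as points at infinity. Call the lines of $\alpha$ and $\beta$, as far as they
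exist, the \emph{given} lines. Let $P$ consist of the feet and directions of
$\alpha$ and $\beta$, and of the common point of the given lines if there are
two distinct ones. Define $P'$ in the same way. These sets have at most five
elements.

The position of $(\alpha,\beta)$ determines which of the named points
coincide, which are at infinity, which lie on each given line, and which are
collinear. For the last claim, notice that if there are two distinct given
lines, then they cover $P$, so three distinct points of $P$ are collinear only
when they lie on one given line. There is thus a natural bijection from $P$ to
$P'$ that preserves all these properties.

Let $g$ be the line of $\gamma$. Choose a line $g'$, not the line at infinity,
such that $g'\cap P'$ corresponds to $g\cap P$. If this set has at least two
points, take the line through them. Otherwise use its one point, or any point
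outside $P'$ if it is empty. At most six of the $q'+1$ lines through that point
are unsuitable. A given line contains two named points, so $g$ is a given line
just in case $g'$ is the corresponding one.

It remains to choose the foot $z'$ on $g'$. Let $z$ be the foot of $\gamma$. If
$z$ is in $P$, take the corresponding point. If $z$ is not in $P$ but lies on a
given line other than $g$, take the intersection of $g'$ with the corresponding
line. This point is not in $P'$, so it is not at infinity and lies on no second
given line. In the remaining case, take an affine point of $g'$ that is
outside $P'$ and outside the given lines other than $g'$. At most seven points
are excluded. The flag with foot $z'$ and line $g'$ is as required.
\end{proof}

A \emph{masked base} is a generic base $Y$ for which $q\ge11$ is prime,
together with a mask and an identification of the set $Y$ with the set of
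directions of $\F_q^2$. With a masked base we associate a set $U$. It is the
disjoint union of finitely many \emph{sorts}, and each of its elements has a
tuple from $Y$ as its \emph{shadow}.

\begin{df}\label{D:U}
The elements of $U$ are the following.
\begin{enumerate}
\item[(i)] \emph{Plain elements.} These are tuples, and are their own shadows.
There is a sort $Y^k$ for $1\le k\le K$, and a sort $R_i\times Y^i$ for
$0\le i\le s$. For each ordered pair of labels there is also a \emph{filler}
sort. It consists of all tuples $\bar x_1\bar x_2y_1y_2$ such that $\bar x_1$
and $\bar x_2$ are the tuples of non-adjacent, possibly equal, nodes with these
labels, and both $y_1$ and $y_2$ differ from the first entry of $\bar x_1$.
\item[(ii)] \emph{Marked elements.} A \emph{mark at} a node $x$ is a pair
$(x,a)$ with \emph{value} $a\in\F_q$. A marked element is a single mark, or an
ordered pair of marks at adjacent nodes. Its sort is the list of the labels of
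its nodes, and its shadow is the concatenation of their tuples.
\item[(iii)] \emph{Vectors.} These are the elements of $T$, with empty shadows.
\item[(iv)] \emph{Flags.} These are the flags $(z,y)$ of $\F_q^2$. The shadow
is the direction $y$.
\end{enumerate}
\end{df}

Every shadow has length at most $K$. Each ordered pair of nodes contributes
$q^2$ elements, which are marked if the nodes are adjacent and are fillers
otherwise. Consequently,
\[
|U|=\sigma_L(Y).
\]

Vectors and flags are called \emph{geometric} elements. A vector $t$ is treated
as an object of the plane by taking $t_1$ as its foot. It \emph{hits} a mark
$(x,a)$ if $\lambda_x(t)=a$.

\begin{df}\label{D:type}
The \emph{type} of a pair of elements of $U$ records their sorts, the joint
diagram of their shadows, and in addition
\begin{enumerate}
\item[(i)] for two marked elements, which of their marks are equal;
\item[(ii)] for a vector and a marked element, which marks the vector hits;
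\item[(iii)] for two vectors, in which components they agree;
\item[(iv)] for two geometric elements, their position.
\end{enumerate}
\end{df}

The additive group $T$ acts on $U$ and preserves types. A vector $t$ fixes the
plain elements, adds $\lambda_x(t)$ to the values of marks at $x$, adds $t$ to
vectors, and adds $t_1$ to the feet of flags. The invariant relations form a
measurable relation algebra in the sense of \cite{ga}, whose groups are
quotients of $T$. That algebra grows with $q$. The next theorem shows that the
types determine a subalgebra which does not.

\begin{theorem}[Uniformity Theorem]\label{T:uniform}
If there is a masked base, then the sets $U$ associated with all masked bases
form a uniform family.
\end{theorem}

\begin{proof}
There are only finitely many possible types. Condition (i) of
Definition~\ref{D:uniform} is immediate, and vectors give (ii). To verify
(iii), suppose that
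\begin{equation}\tag{1}
\tp(\alpha,\beta)=\tp(\alpha',\beta'),
\end{equation}
and let $\gamma$ be in $U$. Primes refer to $U'$ throughout. The roles of
$\alpha$ and $\beta$ are symmetric.

\smallskip
\emph{Case 1: $\gamma$ is plain or marked.} By (1) and genericity, there is a
tuple from $Y'$ that has the same diagram over the shadows of $\alpha'$ and
$\beta'$ as the shadow of $\gamma$ has over those of $\alpha$ and $\beta$.
Membership in a plain sort depends only on the diagram, so this settles the
case of a plain $\gamma$. If $\gamma$ is marked, the tuple and the labels of
$\gamma$ give a node $x'$ for each node $x$ of $\gamma$. If there are two, they
are adjacent.

When $\alpha$ and $\beta$ are distinct vectors, we choose these nodes with more
care. Let $e$ be an edge that contains the nodes of $\gamma$, and let
$w\in\F_{q'}^2$ have zeros in the same places as $\lambda_e(\alpha-\beta)$. The
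vectors $\alpha-\beta$ and $\alpha'-\beta'$ have the same support, by (1). If
it has one element, then $w\ne0$, by mask condition (i). Genericity and mask
condition (iii) therefore give an edge $e'$ of the same kind as $e$ with
$\lambda'_{e'}(\alpha'-\beta')=w$. Take the nodes $x'$ from $e'$. The shadows of
$\alpha$ and $\beta$ are empty, so the requirement on diagrams is still met, and
\begin{equation}\tag{2}
\lambda_x(\alpha)=\lambda_x(\beta)\qquad\text{if and only if}\qquad
\lambda'_{x'}(\alpha')=\lambda'_{x'}(\beta').
\end{equation}

Say that a vector $t$ \emph{designates} the value $\lambda_x(t)$ at $x$, and
that a marked element designates the value of its mark at $x$, if it has one.
Each of $\alpha$ and $\beta$ designates at most one value at $x$, and does so
just in case its primed counterpart designates a value at $x'$. When both
designate values, the two values are equal just in case the primed values are
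equal. This follows from (2) for distinct vectors, and from (1) otherwise. We
can therefore choose a value at $x'$ that is equal to the designated values, or
different from them, exactly as the value of $\gamma$ at $x$ is. Do this for
each node of $\gamma$ to obtain $\gamma'$.

\smallskip
\emph{Case 2: $\gamma$ is a vector.} If $\alpha$ and $\beta$ are both geometric,
choose $\gamma'_1$ by Plane Lemma~\ref{L:plane}. Each other component has only
to be equal to, or different from, at most two given elements of $\F_{q'}^2$.
These demands are consistent, by (1).

If neither is geometric, then the marks of $\alpha'$ and $\beta'$ lie at four
nodes at most. At each of these nodes, (1) allows us to choose a value that
equals the values of exactly those marks whose counterparts are hit by
$\gamma$. Mask condition (ii) gives a vector $\gamma'$ on which the forms take
the chosen values.

Suppose, then, that $\beta$ is geometric and $\alpha$ is not. Choose edges $e$
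and $e'$ that contain the nodes of $\alpha$ and $\alpha'$, if any, in the same
places. If $\beta$ is a flag, choose $\gamma'_1$ in the required position with
respect to $\beta'$, and choose $\gamma'_3,\dots,\gamma'_r$ arbitrarily. By
mask condition (i), the component $\gamma'_2$ can give $\lambda'_{e'}(\gamma')$
any value, so it can make $\gamma'$ hit exactly the required marks.

If $\beta$ is a vector, we may assume that $\gamma\ne\beta$. Let $I$ be the
support of $\gamma-\beta$. By (1), there is a $w\in\F_{q'}^2$ that agrees with
$\lambda'_{e'}(\beta')$, and with the values of the marks of $\alpha'$, in
exactly the places in which $\lambda_e(\gamma)$ agrees with $\lambda_e(\beta)$,
and with the values of the marks of $\alpha$, respectively. If $|I|=1$, then
$w\ne\lambda'_{e'}(\beta')$, by mask condition (i) in $U$. If $|I|\ge2$, then
every element of $\F_{q'}^2$ is a sum of $|I|$ non-zero vectors. In either case,
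\[
w-\lambda'_{e'}(\beta')=\sum_{k\in I}w_k
\]
with all $w_k$ non-zero. Use mask condition (i) to pull $w_k$ back to the $k$th
summand of $T'$, and add the resulting vectors to $\beta'$. The sum $\gamma'$
differs from $\beta'$ in exactly the components in $I$, and
$\lambda'_{e'}(\gamma')=w$, as required.

\smallskip
\emph{Case 3: $\gamma$ is a flag.} If $\alpha$ and $\beta$ are both geometric,
apply Plane Lemma~\ref{L:plane}. The joint shadow of two geometric elements has
length at most two, so its diagram is determined by their position.

Otherwise, use genericity to choose the direction $y'$ of $\gamma'$ with the
required diagram over the shadows of $\alpha'$ and $\beta'$. If neither element
is geometric, any foot will do. Suppose that $\beta$ is geometric. The position
of $(\gamma',\beta')$ now depends only on whether the foot of $\gamma'$ is the
foot of $\beta'$, whether it lies on the line with direction $y'$ through that
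foot, and, if $\beta'$ is a flag, whether it lies on the line of $\beta'$. These
two lines coincide just in case their unprimed counterparts do, by the choice
of $y'$. A suitable foot therefore exists.
\end{proof}

When there is a masked base, Lemma~\ref{L:uniform} now yields a finite relation
algebra $\A$ whose atoms are the types that occur. We call it the
\emph{algebra of the scheme}.

\begin{cor}\label{C:complete}
For every masked base $Y$, the number $\sigma_L(Y)$ is in $\spec(\A)$.
\end{cor}

\section{Finite representations}\label{S:reps}

We must now show that an arbitrary finite representation of $\A$ contains a
coloring and has one of the intended sizes. No linear structure is available
in such a representation. Its place is taken by the following familiar count.
Two partitions of a set are \emph{orthogonal} if each class of one meets each
class of the other in exactly one element.

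\begin{lm}[Counting Lemma]\label{L:count}
Suppose that a set with $q^2$ elements, where $q\ge2$, carries $m\ge3$ pairwise
orthogonal partitions, and let $z$ be one of its elements. The classes that
contain $z$ cover the set if and only if $m=q+1$.
\end{lm}

\begin{proof}
The numbers of classes in any two of the partitions have product $q^2$. As
there are at least three partitions, each has $q$ classes, and so each class
has $q$ elements. The classes that contain $z$ have no other element in common.
They therefore cover exactly $m(q-1)$ of the $q^2-1$ remaining elements.
\end{proof}

\begin{theorem}[Reconstruction Theorem]\label{T:sound}
If the algebra $\A$ of the scheme is represented on a finite set $W$, then there
is a base $Y$ such that $H(Y)$ is $|Y|$-colorable and $|W|=\sigma_L(Y)$.
\end{theorem}

\begin{proof}
Every pair from $W$ lies in an atom, and so has a type. We may therefore speak
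in $W$ of sorts, of hitting, and of everything else that types record. Each of
the statements (a)--(k) below is a finite conjunction of three-variable
sentences that are true in the sets $U$. By Transfer Lemma~\ref{L:transfer},
they are true in $W$.

\smallskip
\emph{The base.} Let $Y$ be the set of elements of $W$ of sort $Y^1$, and put
$m=|Y|$. For the moment, $q$ is left undefined.
\begin{enumerate}
\item[(a)] For each element and each place in its shadow, exactly one member of
$Y$ is recorded as being equal to the entry in that place.
\end{enumerate}
Thus, every element of $W$ has an actual shadow, which is a tuple from $Y$.
\begin{enumerate}
\item[(b)] Two entries in the shadows of $\alpha$ and $\beta$ are recorded as
equal just in case one member of $Y$ occupies both places. Plain elements with
the same sort and shadow are equal. For $k<K$, each element of sort $Y^k$,
followed by any member of $Y$, is the shadow of an element of sort $Y^{k+1}$.
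\end{enumerate}
The sort $Y^k$ can therefore be identified with the $k$th power of $Y$. Let $R_i$
be the set of elements of sort $Y^4$ that are recorded as lying in $R_i$. Their
entries are distinct. Some type records six distinct entries, so $m\ge6$, and
$Y$ is a base.
\begin{enumerate}
\item[(c)] Four entries in the shadows of $\alpha$ and $\beta$ are recorded as
lying in $R_i$ just in case they are the entries of an element of the set $R_i$
just defined.
\item[(d)] For each plain sort with shadows of length $k$, an element of sort
$Y^k$ is the shadow of a member of that sort just in case its recorded diagram
satisfies the condition defining the sort.
\end{enumerate}
By (b) and (c), the recorded diagrams are the true diagrams in the base $Y$. By
(b) and (d), the plain sorts are copies of the sets described in
Definition~\ref{D:U}(i).

\smallskip
\emph{The marked elements.} The sort and shadow of a single mark determine a
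node of $\Gamma(Y)$. Let $F_x$ be the set of single marks at the node $x$.
\begin{enumerate}
\item[(e)] Each $F_x$ is non-empty. (To quantify over nodes with a given label,
quantify over the sort $Y^{d+4}$.)
\item[(f)] Each element with two marks has exactly one single mark equal to its
first mark, and exactly one equal to its second. Two such elements that share
their first marks and share their second marks are equal. Two single marks
arise in this way just in case their nodes are adjacent.
\end{enumerate}
The elements with two marks over an edge $(x_1,x_2)$ can thus be identified with
the pairs in $F_{x_1}\times F_{x_2}$.

\smallskip
\emph{The vectors.} Let $E_k$ be the relation of agreement in the $k$th
component.
\begin{enumerate}
\item[(g)] The $E_k$ are equivalence relations on the set of vectors, each with
at least two classes, and their intersection is the identity. For $k<r$, the
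composition of $E_1\cap\dots\cap E_k$ with $E_{k+1}$ contains all pairs of
vectors.
\end{enumerate}
The set of vectors can therefore be identified with $Z_1\times\dots\times Z_r$,
where $Z_k$ is the set of classes of $E_k$. Call the set of all vectors that
agree with a given one outside the $k$th component a \emph{$k$-axis}.
\begin{enumerate}
\item[(h)] Each vector hits exactly one member of each $F_x$. It hits a mark of
an element with two marks just in case it hits the single mark equal to it.
\item[(i)] For each vector $t$ and each element with two marks, some vector on
the $k$-axis of $t$ hits both marks. Two vectors on one $k$-axis that hit both
marks of the same element are equal.
\end{enumerate}
It follows from (f), (h), and (i) that
\begin{equation}\tag{1}
\text{hitting maps every $k$-axis bijectively to }F_{x_1}\times F_{x_2}
\end{equation}
for every edge $(x_1,x_2)$. In particular, $|Z_k|=|F_{x_1}|\cdot|F_{x_2}|$. Every
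node lies in a triangle, so there is an integer $q\ge2$ such that
\begin{equation}\tag{2}
|F_x|=q\qquad\text{and}\qquad|Z_k|=q^2
\end{equation}
for all $x$ and $k$.

\smallskip
\emph{The flags.} Their purpose is to tie $q$ to $m$.
\begin{enumerate}
\item[(j)] The vectors with the same foot as a given flag form one class of
$E_1$. Two flags have the same foot just in case some vector has the same foot
as both. For each vector and each $y\in Y$ there is a flag with that foot and
with direction $y$. Flags with the same foot and direction are equal.
\end{enumerate}
So the flags can be identified with the pairs in $Z_1\times Y$. Let $P$ be the
relation between flags of having the same foot. Let $G$ hold between two flags
if they have the same direction and the foot of each lies on the line of the
other. Write $P^*$ and $G^*$ for these relations with the identity removed, and
write $;$ for composition.
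\begin{enumerate}
\item[(k)] The relation $G$ is an equivalence relation on the set of flags. The
relation $P;G;P$ contains all pairs of flags, the relation $G;P;G$ contains all
pairs of flags with different directions, and $G^*;P^*$ is disjoint from
$P^*;G^*$.
\end{enumerate}
For each $y\in Y$, the relation $G$ induces a partition of $Z_1$. Any two elements
of $Z_1$ share a class of one of these partitions, by the condition on $P;G;P$.
Classes for different directions meet, by the condition on $G;P;G$. They cannot
meet twice: if $z\ne z'$ shared a class for both $y$ and $y'\ne y$, then the pair
$((z,y),(z',y'))$ would lie in both $G^*;P^*$ and $P^*;G^*$. Apply Counting
Lemma~\ref{L:count}, together with (2), to conclude that
\begin{equation}\tag{3}
m=q+1.
\end{equation}

All sorts have now been counted, and each has the size prescribed in
Definition~\ref{D:U}. Hence $|W|=\sigma_L(Y)$.

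\smallskip
\emph{The coloring.} Fix a $1$-axis and two distinct vectors $t$ and $t'$ on it.
Each node $x$ partitions the axis according to the member of $F_x$ that is hit.
Adjacent nodes give orthogonal partitions, by (1). For a vertex $v$ of $H(Y)$,
the $m$ nodes $(v,y)$ are pairwise adjacent. By (3) and Counting
Lemma~\ref{L:count}, there is an element $c(v)$ of $Y$ such that $t$ and $t'$ hit
the same mark at the node $(v,c(v))$.

If adjacent vertices $v$ and $v'$ had $c(v)=c(v')$, then $t$ and $t'$ would hit the
same marks at both ends of an edge of $\Gamma(Y)$, contrary to (1). Therefore $c$
is an $m$-coloring of $H(Y)$.
\end{proof}

\section{Spectrum theorems}\label{S:main}

We can now prove the main result. Recall that $K=1435$.

\begin{theorem}[Spectrum Theorem]\label{T:main}
Let $S$ be a set of positive integers that is accepted by a nondeterministic
Turing machine in $O(n^{1/K})$ steps, the input $n$ being written in binary.
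There is a finite, simple, representable relation algebra whose spectrum is
included in $S$ and contains all but finitely many members of $S$.
\end{theorem}

\begin{proof}
If $S$ is finite, take the algebra with atoms $<$, $=$, and $>$ on the rational
numbers. In each of its representations, $<$ is a non-empty dense linear order,
so its spectrum is empty.

Suppose that $S$ is infinite, and take the graph scheme given by Scheme
Theorem~\ref{T:scheme}. Let $n$ be a sufficiently large member of $S$. By Size
Lemma~\ref{L:size}(ii), we have $n=\sigma_L(Y)$ for a generic base $Y$ such that
$q$ is a large prime. The graph $H(Y)$ is $m$-colorable, by Scheme
Theorem~\ref{T:scheme}(ii), so $Y$ can be made into a masked base, by Mask
Existence Lemma~\ref{L:mask}. In particular, the algebra $\A$ of the scheme
exists. It does not depend on $n$, and $n$ is in its spectrum, by
Corollary~\ref{C:complete}.

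Conversely, every member of $\spec(\A)$ has the form $\sigma_L(Y)$ for a base such
that $H(Y)$ is $m$-colorable, by Reconstruction Theorem~\ref{T:sound}. It
therefore belongs to $S$, by Scheme Theorem~\ref{T:scheme}(i).
\end{proof}

Any polynomial in $\log n$ is $O(n^{1/K})$, so the next corollary is immediate.

\begin{cor}\label{C:np}
Every set of positive integers whose binary notations form a language in
\textup{NP} differs finitely from the spectrum of a finite relation algebra. In
particular, there is a finite relation algebra that, for all sufficiently large
$n$, is representable on $n$ points if and only if $n$ is prime.
\end{cor}

A \emph{first-order spectrum} is the set of sizes of the finite models of a
first-order sentence. By \cite{js} and \cite{fa}, these are exactly the sets
accepted nondeterministically in $O(n^c)$ steps for some $c$, where $n$ is the
value of the binary input.

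\begin{theorem}[Characterization Theorem]\label{T:char}
For a set $S$ of positive integers, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $S$ is a first-order spectrum.
\item[(ii)] For all sufficiently large $k$, the set $\{n^k:n\in S\}$ differs
finitely from the spectrum of a finite relation algebra.
\item[(iii)] For some $k\ge1$, the set $\{n^k:n\in S\}$ differs finitely from the
spectrum of a finite relation algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $S$ is accepted in $O(n^c)$ steps, and let $k\ge cK$. One can test
whether a number is a $k$th power, and extract the root, in time polynomial in
its length. The set $\{n^k:n\in S\}$ is therefore admissible, and (ii) follows
from Spectrum Theorem~\ref{T:main}. Obviously, (ii) implies (iii).

To verify that a fixed finite algebra is representable on $n^k$ points, guess an
atom for each pair of points, and check the operation tables on all triples.
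This takes time polynomial in $n$. Finitely many exceptions can be built into the
machine, so (iii) implies (i).
\end{proof}

The change of scale in this theorem cannot be dispensed with. The verification
just described accepts the spectrum of any finite relation algebra in $O(n^{c_0})$
steps, for an absolute constant $c_0$. By the nondeterministic time hierarchy
theorem~\cite{co}, some first-order spectra cannot be accepted so quickly.

\begin{theorem}\label{T:hard}
There is a finite simple relation algebra $\A$ with the following properties.
\begin{enumerate}
\item[(i)] The problem of deciding, for $n$ given in binary, whether $\A$ is
representable on $n$ points is \textup{NEXP}-complete.
\item[(ii)] The class of first-order spectra is closed under complement if and
only if the complement of $\spec(\A)$ is a first-order spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the set of numbers whose binary notations code, in a standard way with
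linear length, a triple $(\mathcal M,w,1^t)$ such that the nondeterministic
one-tape machine $\mathcal M$ accepts the word $w$ within $2^t$ steps. This set is
a first-order spectrum. Every language in NEXP reduces to it in polynomial time,
and every first-order spectrum reduces to it by a polynomial-time mapping that
increases lengths at most linearly.

Use Characterization Theorem~\ref{T:char} to choose $k$ and $\A$ so that
$\spec(\A)$ differs finitely from $\{n^k:n\in S\}$. The mapping $n\mapsto n^k$,
corrected at finitely many arguments, reduces $S$ to $\spec(\A)$, and it too
increases lengths at most linearly. Since $\spec(\A)$ is itself a first-order
spectrum, (i) follows. First-order spectra are closed under inverse images by
polynomial-time mappings of linear growth. So if the complement of $\spec(\A)$ is
a first-order spectrum, then so is the complement of every first-order spectrum.
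The reverse implication in (ii) is clear.
\end{proof}

The representations of a finite relation algebra are the models of one
three-variable sentence. By Transfer Lemma~\ref{L:transfer}, that sentence decides
every other three-variable sentence in its language. The results of this section
therefore also describe the spectra of complete three-variable theories of binary
relations with finitely many types.

Two questions are left open. We have not determined the best exponent that can
replace $1/K$ in Spectrum Theorem~\ref{T:main}. Also, the algebras constructed here
have many subidentity atoms, and we do not know whether Corollary~\ref{C:np} remains
true for integral algebras.

\end{document}
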